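\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs,enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Recursive Borda Delegation and\\ the Query Complexity of Kings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many pairwise comparisons a deterministic procedure needs to find a \textit{$k$-king} of a tournament, that is, an alternative that reaches every other in at most $k$ steps.
The known bounds for $n$ alternatives, $\Omega(n^{1+1/(2^k-1)})$ and $O(n^{1+1/(3\cdot2^{k-2}-1)})$, have different exponents for every $k\ge2$.
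Our first result concerns approximate kings.
For every fixed $\varepsilon\in(0,1)$, an alternative that reaches all but $\varepsilon n$ others in two steps can be found with $O(n^{4/3})$ comparisons, which is optimal.
Our second result closes the gap in the exponent for exact $k$-kings, for every $k\ge3$.
The lower bound is tight up to a factor of order $(\log n)^{8/(2^k-1)}$.
In particular, a $3$-king can be found with $O((n\log n)^{8/7})$ comparisons, in place of $O(n^{6/5})$.
The same bounds hold for finding a maximum with imprecise comparisons.
Both results are obtained by recomputing Borda scores on restricted and reweighted problems.
The exact problem for $k=2$ remains open.
\end{abstract}

\section{Introduction}
\subsection{Motivation}

Pairwise comparisons need not produce a Condorcet winner, but they always produce an alternative that beats every other either directly or through one intermediary \citep{Landau1953}.
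Such an alternative is called a \emph{king}.\footnote{The kings of a majority tournament form its uncovered set; see \citet{Miller1980}.}
More generally, a \emph{$k$-king} reaches every alternative through a chain of at most $k$ victories.
When each comparison requires a vote, a match, or an experiment, it is natural to ask how many comparisons are needed to find one.

For deterministic procedures, this question has long been open.
\citet{SSW2003} showed that $O(n^{3/2})$ comparisons suffice to find a king among $n$ alternatives and that $\Omega(n^{4/3})$ are necessary.
\citet{AFHN2016}, in work first presented in 2009, treated every $k\ge2$.
They obtained the bounds
\begin{equation}\label{eq:old}
\Omega\bigl(n^{1+1/(2^k-1)}\bigr)
\qquad\text{and}\qquad
O\bigl(n^{1+1/(3\cdot2^{k-2}-1)}\bigr).
\end{equation}
To our knowledge, neither exponent has since been improved for any $k$.

The difficulty is already present in an approximate version of the problem.
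Divide the alternatives into groups, let each group choose delegates who beat its other members, and select a Borda winner among the delegates.
With $O(n^{4/3})$ comparisons, this produces an alternative that reaches half of the alternatives in two steps.
The fraction one half appears because a Borda winner is only guaranteed to beat half of the delegates.
\citet{LRT2022} raised the fraction to $1/2+2/17$, at the cost of logarithmic factors.

Our approach resembles the recursive Borda aggregation studied by \citet{GN2026}.
Our analysis rests on two features of centered Borda scores.
First, the scores sum to zero on every feasible set, so that the average can serve as a threshold at every stage.
Second, the scores recomputed on a subset contain information that the original scores do not.
We turn these features into a rule for choosing delegates.
The zero sum on a whole group shows that the delegates can be chosen so that about half of them beat any given member.
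The scores recomputed on a large subset then show that \emph{strictly more than half} of the delegates can be made to beat some member of that subset.
Since a Borda winner among the delegates beats half of them, no large subset escapes it.

We make three contributions.
First, we determine the complexity of approximate kings.
For every fixed $k\ge2$ and $\varepsilon\in(0,1)$, reaching all but $\varepsilon n$ alternatives in $k$ steps takes $\Theta(n^{1+1/(2^k-1)})$ comparisons.
Second, we show that the approximation can be made exact as soon as a third step is available.
The lower bound in \eqref{eq:old} therefore has the correct exponent for every $k\ge3$.
Third, we obtain the same conclusion for finding a maximum with imprecise comparisons, which is the setting of \citet{AFHN2016}.
We do not determine the complexity of finding an exact $2$-king.

Section~\ref{sec:model} sets out the model and recalls the lower bound.
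Section~\ref{sec:delegation} develops three ways of choosing delegates.
Sections~\ref{sec:approx} and~\ref{sec:exact} apply them to approximate and exact kings, respectively.
Section~\ref{sec:discussion} discusses what remains open.
The longer proofs are in the Appendix.

\subsection{Related literature}

This paper belongs to the literature on the query complexity of tournament solutions.
The upper bound in \eqref{eq:old} starts from the $O(n^{3/2})$ procedure for $k=2$ and repeatedly passes to a small dominating set.
\citet{BJRS2022} observe that an $O(n^{4/3})$ procedure for $2$-kings would give optimal procedures for all $k$.
We obtain the optimal exponent for $k\ge3$ without that hypothesis.
Our passage from $k=3$ to larger $k$ is the known recursion, and our lower bound is the known adversary argument.
The new ingredients are Proposition~\ref{prop:strict} and the construction for $k=3$.

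The closest work on approximate kings is that of \citet{LRT2022}.
Like them, we begin with comparisons along a pseudorandom pattern fixed in advance.
Our result differs in that it covers every fixed fraction below one and needs no logarithmic factor.
Randomized procedures behave quite differently: they find a king with $O(n\log\log n)$ comparisons \citep{MPS2023}, and indeed with $O(n)$ \citep{AGNS2024}.

Our proofs also use several standard tools.
Building a dominating set by repeatedly choosing a Borda winner goes back to \citet{Erdos1963}.
Halving weights instead of deleting alternatives is the multiplicative weights method \citep{LW1994,BG1995}.
The minimax step is modeled on maximal lotteries \citep{Fishburn1984,LLL1993}, and replacing a mixed strategy by a short list follows \citet{Althofer1994} and \citet{LY1994}.
Our families of groups are dispersers and samplers \citep{Sipser1988,Zuckerman1997}.
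\citet{GN2026} also recompute Borda scores on subsets; none of their axiomatic results is needed.

\section{The model and notation}\label{sec:model}

\subsection{Tournaments and kings}

Let $A$ be a set of $n\ge2$ alternatives.
A \emph{tournament} on $A$ is a skew-symmetric matrix $T$ with $T_{ab}\in\{1,-1\}$ for all distinct $a,b\in A$.
We say that $a$ \emph{beats} $b$ if $T_{ab}=1$.
For $S\subseteq A$, let
\[
D(S)=S\cup\{b\in A:\text{some }a\in S\text{ beats }b\}.
\]
We write $D(a)$ for $D(\{a\})$ and $D^k$ for the $k$-fold iterate of $D$.
A set $Y\subseteq B$ \emph{dominates} $B$ if $B\subseteq D(Y)$.

\begin{definition}
An alternative $v$ is a \emph{$k$-king} if $D^k(v)=A$.
It is a \emph{$(k,\varepsilon)$-king} if $|D^k(v)|\ge(1-\varepsilon)n$.
\end{definition}

A \emph{procedure} is a deterministic algorithm that learns about an unknown tournament by querying its entries, one at a time and adaptively.
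Its cost is the number of queries in the worst case; other computation is free.
Let $Q_k(n)$ denote the least cost of finding a $k$-king, and let $Q_{k,\varepsilon}(n)$ denote the least cost of finding a $(k,\varepsilon)$-king.
All logarithms are to base $2$.
Implied constants are absolute unless stated otherwise.

\subsection{Borda scores}

For a nonempty $B\subseteq A$ and nonnegative weights $w=(w_b)_{b\in B}$, the \emph{centered Borda score} of $a\in B$ is
\[
\beta^{B,w}_a=\sum_{b\in B}w_bT_{ab}.
\]
A \emph{Borda winner} of $(B,w)$ is an alternative in $B$ with the highest score.
When no weights are mentioned, all weights equal one.
Skew-symmetry gives
\begin{equation}\label{eq:zero}
\sum_{a\in B}w_a\beta^{B,w}_a=0 .
\end{equation}
We record three classical consequences.

\begin{lemma}\label{lem:borda}
Let $B\subseteq A$ be nonempty.
\begin{enumerate}[(i)]
\item If the weights are positive and $a$ is a Borda winner of $(B,w)$, then $w(D(a)\cap B)\ge (w(B)+w_a)/2$.
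\item For every $t\ge0$, at most $2t$ alternatives $a\in B$ satisfy $|D(a)\cap B|\le t$, and at most $2t+1$ satisfy $|B\setminus D(a)|\le t$.
\item A Borda winner $a$ of $B$ satisfies $B\subseteq D^2(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:zero}, the highest score is nonnegative, which gives (i).

For (ii), let $X$ be either of the two sets in question, suppose that it is nonempty, and recompute the scores on $X$.
Some $a\in X$ has a nonnegative score, so that $|D(a)\cap X|\ge(|X|+1)/2$.
This gives the first bound.
Some $a\in X$ has a nonpositive score, so that $|X\setminus D(a)|\ge(|X|-1)/2$.
This gives the second.

For (iii), an alternative in $B\setminus D^2(a)$ would beat every member of $D(a)\cap B$.
It would therefore have a higher score than $a$.
\end{proof}

\subsection{The lower bound}

The following bound is the benchmark for our results.
The argument is due to \citet{SSW2003} and \citet{AFHN2016}.
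We state it in a form that also covers approximate kings.

\begin{proposition}\label{prop:lower}
For every $k\ge2$ and every $\varepsilon\in[0,1)$,
\[
Q_{k,\varepsilon}(n)\ \ge\ \Bigl(\frac{(1-\varepsilon)n}{16}\Bigr)^{1+1/(2^k-1)}-1 .
\]
\end{proposition}

The adversary awards each comparison to the alternative with fewer victories so far.
For completeness, Appendix~\ref{app:lower} gives the proof.

\section{Recursive Borda delegation}\label{sec:delegation}

This section gives three ways of replacing a set of alternatives by a small number of delegates.
The first guarantees that every alternative is a delegate or is beaten by one.
The second keeps this guarantee for almost all alternatives after a small fraction of the delegates is removed.
The third keeps an approximate guarantee after half of the delegates are removed.

\subsection{Delegation by elimination}

The first construction is well known.

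\begin{lemma}\label{lem:eliminate}
Let $B\subseteq A$ and let $s$ be a positive integer.
With at most $3s|B|$ queries, a procedure finds a set $Y$ that dominates $B$ and satisfies
\[
|Y|\le |B|/s+\log(2s).
\]
Moreover, $B$ is partitioned into sets $S_y\subseteq D(y)$, $y\in Y$, each of size at most $2s$.
\end{lemma}

\begin{proof}
While at least $2s$ alternatives remain, take a group $G$ of $2s$ of them and query all pairs in $G$.
Add a Borda winner $y$ of $G$ to $Y$, and eliminate $S_y=D(y)\cap G$.
By Lemma~\ref{lem:borda}(i), each round eliminates more than $s$ alternatives.
Hence there are at most $|B|/s$ rounds, and they use at most $2s|B|$ queries.

When fewer than $2s$ alternatives remain, query all pairs among them, using at most $s|B|$ queries.
Continue in the same way, taking $G$ to be the whole remaining set.
Each round at least halves $|G|+1$, so there are at most $\log(2s)$ further rounds.
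\end{proof}

\subsection{Delegation by discounting}

In Lemma~\ref{lem:eliminate}, an alternative may depend on a single delegate.
To obtain redundancy, we discount a defeated alternative instead of eliminating it.
Throughout the paper, let $\varepsilon_0=2^{-16}$ and $L=\lceil7\log n\rceil$.

\begin{proposition}\label{prop:robust}
Let $1\le m\le n$ be an integer.
With at most $Ln^2/m$ queries, a procedure finds alternatives $c_i$ and sets $S_i\subseteq D(c_i)$, indexed by a set $I$ of size $mL$, with the following property.
For every $J\subseteq I$ with $|J|\le\varepsilon_0|I|$,
\[
\Bigl|A\setminus\bigcup_{i\in I\setminus J}S_i\Bigr|<m .
\]
\end{proposition}

The proof has two steps.
First, we fix $L$ partitions of $A$ into $m$ groups such that few alternatives have a quarter of their groups in any small family $J$.
Second, we process the partitions in turn, choosing a weighted Borda winner in each group and halving the weights of the winner and of the members that it beats.
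Every alternative is then discounted in at least a quarter of the rounds.
Appendix~\ref{app:robust} contains the details.

\subsection{Delegation with a strict majority}

A Borda winner among the delegates may lose to half of them, and we have no control over which half.
We therefore need delegates with the property that any half of them dominates most of their group.
The next example indicates where the necessary margin comes from.

\begin{example}[Equal scores and a strict majority]\label{ex:blocks}
Let $G$ consist of three blocks $X_1,X_2,X_3$ of equal odd size.
Every member of $X_j$ beats every member of $X_{j+1}$, with indices modulo $3$.
Within a block, each member beats exactly half of the others.
All centered Borda scores on $G$ are zero.

Choose $c\in G$ uniformly.
A given alternative belongs to $D(c)$ with probability $1/2+1/(2|G|)$, so there is essentially no margin for single alternatives.
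In contrast, the block $X_2$ intersects $D(c)$ with probability $2/3$.
The gain comes from the delegates inside $X_2$, which beat some of its members and lose to others.
\end{example}

The following proposition shows that such a margin is always available, for all large subsets at once.

\begin{proposition}\label{prop:strict}
Let $0<\rho\le1$, and let $G\subseteq A$ satisfy $\rho|G|\ge8$.
Put $r=\lceil 90000\rho^{-4}\rceil$.
There exist $c_1,\ldots,c_r\in G$, not necessarily distinct, such that every $K\subseteq G$ with $|K|\ge\rho|G|$ satisfies
\[
\bigl|\{t: D(c_t)\cap K\neq\emptyset\}\bigr|\ \ge\ \Bigl(\frac12+\frac{\rho}{600}\Bigr)r .
\]
\end{proposition}

The list depends only on the comparisons within $G$, and its length does not depend on $|G|$.
The margin cannot have a larger order than $\rho$.
Indeed, if the three blocks in Example~\ref{ex:blocks} are replaced by an odd number $1/\rho$ of blocks forming a regular tournament, then each $D(c)$ intersects only a fraction $1/2+\rho/2$ of the blocks.

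The proof has three steps.
First, we consider a game in which one player chooses a delegate, the other chooses a large set, and the delegate wins if it beats or equals one of two random members of that set.
Second, we show that the value of this game exceeds one half.
The zero sum of the scores on $G$ yields one half, and the scores recomputed on the chosen set yield the excess.
Third, we replace an optimal mixed strategy by a short list.
The full argument is in Appendix~\ref{app:strict}.

\section{Approximate kings}\label{sec:approx}

To pass from a single group to all of $A$, we need groups in which every large set is well represented.
The following standard fact is proved in Appendix~\ref{app:groups}.

\begin{lemma}\label{lem:groups}
Let $\varepsilon,\gamma\in(0,1)$, and let $b$ be an integer with $16/(\varepsilon\gamma)\le b\le n$.
Put $m=\lceil16n/(\varepsilon\gamma b)\rceil$.
There exist $G_1,\ldots,G_m\subseteq A$, each of size $b$, such that every $K\subseteq A$ with $|K|\ge\varepsilon n$ satisfies $|K\cap G_i|\ge\varepsilon b/2$ for at least $(1-\gamma)m$ indices $i$.
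\end{lemma}

Our first main result finds an approximate king together with a small set of intermediaries.
The size of this set will matter in Section~\ref{sec:exact}.

\begin{theorem}\label{thm:approx}
Let $\varepsilon\in(0,1)$.
With $O(\varepsilon^{-6}n^{4/3})$ queries, a procedure finds an alternative $v$ and sets $Z\subseteq D(v)$ and $R\subseteq D(Z)$ such that
\[
|Z|=O(\varepsilon^{-2}n^{2/3})
\qquad\text{and}\qquad
|R|\ge(1-\varepsilon)n .
\]
In particular, $v$ is a $(2,\varepsilon)$-king.
\end{theorem}

\begin{proof}
Put $\gamma=\varepsilon/1200$ and $b=\lceil19200\,\varepsilon^{-4}n^{1/3}\rceil$.

Suppose first that $b>n$.
Then $n^{2/3}=O(\varepsilon^{-4})$, so that $n^2=O(\varepsilon^{-4}n^{4/3})$ and $n=O(\varepsilon^{-2}n^{2/3})$.
Query all pairs, and return a Borda winner $v$ with $Z=D(v)$ and $R=A$.
This is correct by Lemma~\ref{lem:borda}(iii).

Suppose now that $b\le n$.
Since $b\ge16/(\varepsilon\gamma)$, Lemma~\ref{lem:groups} provides groups $G_1,\ldots,G_m$, where
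\[
m\le\frac{38400\,n}{\varepsilon^2b}\le2\varepsilon^2n^{2/3}.
\]
Query all pairs within each group.
This takes at most $mb^2=O(\varepsilon^{-2}nb)=O(\varepsilon^{-6}n^{4/3})$ queries.

Apply Proposition~\ref{prop:strict} to each $G_i$ with $\rho=\varepsilon/2$, and call the resulting delegates $c_{i,1},\ldots,c_{i,r}$.
Let $C$ be the set of all delegates.
Then $|C|\le mr=O(\varepsilon^{-2}n^{2/3})$, so we can afford to query all pairs in $C$.
Give each $c\in C$ a weight equal to the number of labels $(i,t)$ with $c_{i,t}=c$.
Let $v$ be a Borda winner of $C$ under these weights, and define
\[
Z=D(v)\cap C,
\qquad
R=\bigcup_{(i,t):\,c_{i,t}\in Z}\bigl(D(c_{i,t})\cap G_i\bigr).
\]
Both sets are determined by the queries made.
By Lemma~\ref{lem:borda}(i), at least $mr/2$ labels satisfy $c_{i,t}\in Z$.

Let $K=A\setminus R$, and assume to the contrary that $|K|\ge\varepsilon n$.
At least $(1-\gamma)m$ groups satisfy $|K\cap G_i|\ge\rho b$.
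In each of them, $D(c_{i,t})$ intersects $K\cap G_i$ for at least $(1/2+\gamma)r$ values of $t$.
The number of labels obtained in this way is at least
\[
(1-\gamma)\Bigl(\frac12+\gamma\Bigr)mr>\frac{mr}{2}.
\]
One of these labels therefore satisfies $c_{i,t}\in Z$.
Then $R$ intersects $K$, which is a contradiction.
\end{proof}

Combined with Lemma~\ref{lem:eliminate}, the theorem determines the complexity of approximate kings for every number of steps.

\begin{corollary}\label{cor:approx}
For every fixed $k\ge2$ and every fixed $\varepsilon\in(0,1)$,
\[
Q_{k,\varepsilon}(n)=\Theta\bigl(n^{1+1/(2^k-1)}\bigr),
\]
where the implied constants depend on $k$ and $\varepsilon$.
\end{corollary}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}.
For the upper bound, we use induction on $k$, starting from Theorem~\ref{thm:approx}.

Let $k\ge3$, and apply Lemma~\ref{lem:eliminate} to $A$ with $s=\lceil n^{1/(2^k-1)}\rceil$.
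For large $n$, we obtain $|Y|\le2n/s$.
Find a $(k-1,\varepsilon/4)$-king $v$ of the tournament restricted to $Y$.
Then $D^k(v)$ contains $S_y$ for all but $\varepsilon|Y|/4$ delegates $y$.
It therefore misses at most $(\varepsilon/4)(2n/s)(2s)=\varepsilon n$ alternatives.
The cost is
\[
O(ns)+O\bigl((n/s)^{1+1/(2^{k-1}-1)}\bigr)=O\bigl(n^{1+1/(2^k-1)}\bigr).\qedhere
\]
\end{proof}

\section{Exact kings}\label{sec:exact}

We now remove the exceptional alternatives.
The third step is used twice.
It first allows Proposition~\ref{prop:robust} to turn a constant fraction of missed delegates into a polynomially small fraction of missed alternatives.
It then allows those alternatives to be represented by a dominating set that is small enough to be compared with every intermediary.
The concluding case distinction adapts the pivot argument of \citet{SSW2003}.

\begin{theorem}\label{thm:three}
A $3$-king can be found with $O\bigl((n\log n)^{8/7}\bigr)$ queries.
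\end{theorem}

\begin{proof}
Put $m=\lceil n^{6/7}L^{-1/7}\rceil$.
Since $L\le n^6$, we have $m\le 2n^{6/7}L^{-1/7}$, and clearly $1\le m\le n$.
Hence,
\begin{equation}\label{eq:budget}
Ln^2/m\le(nL)^{8/7}
\qquad\text{and}\qquad
(mL)^{4/3}=O\bigl((nL)^{8/7}\bigr).
\end{equation}

\paragraph{(i) Choosing delegates.}
Apply Proposition~\ref{prop:robust} to obtain $(c_i,S_i)_{i\in I}$, where $|I|=mL$.
This takes at most $Ln^2/m$ queries.

\paragraph{(ii) An approximate king among the delegates.}
Define a tournament on $I$ as follows.
If $c_i\neq c_j$, then $i$ beats $j$ exactly when $c_i$ beats $c_j$.
If $c_i=c_j$, the pair is ordered by a fixed linear order on $I$.
A query to this tournament needs at most one query to $T$.
Moreover, $c_j\in D(c_i)$ whenever $i$ equals or beats $j$.

Apply Theorem~\ref{thm:approx} to this tournament with $\varepsilon=\varepsilon_0$, using $O((mL)^{4/3})$ queries.
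Translating the output back to $A$, we obtain an alternative $v$, a set $Z\subseteq D(v)$ with $|Z|=O((mL)^{2/3})$, and a set $J\subseteq I$ with $|J|\le\varepsilon_0|I|$, such that $c_i\in D(Z)$ for every $i\notin J$.
Let
\[
K=A\setminus\bigcup_{i\in I\setminus J}S_i .
\]
The set $K$ is known to the procedure, and Proposition~\ref{prop:robust} gives $|K|<m$.
By construction, $A\setminus K\subseteq D^2(Z)$.

\paragraph{(iii) The remaining alternatives.}
Apply Lemma~\ref{lem:eliminate} to $K$ with $s=\lceil m^{1/3}\rceil$.
With $O(m^{4/3})$ queries, we obtain a set $Y$ that dominates $K$ and satisfies $|Y|=O(m^{2/3})$.
Query all pairs in $Y\cup Z$, using $O((mL)^{4/3})$ queries.

Let $Y^*=Y\setminus D(Z)$.
Every member of $Y^*$ beats every member of $Z$.
Since $D(Y\setminus Y^*)\subseteq D^2(Z)$ and $K\subseteq D(Y)$, we have
\begin{equation}\label{eq:cover}
A=D^2(Z)\cup D(Y^*).
\end{equation}

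If $Y^*=\emptyset$, return $v$.
Since $Z\subseteq D(v)$, equation~\eqref{eq:cover} gives $D^3(v)=A$.

Otherwise, return a Borda winner $y$ of $Y^*$.
We have $Z\subseteq D(y)$, so that $D^2(Z)\subseteq D^3(y)$.
Lemma~\ref{lem:borda}(iii) gives $Y^*\subseteq D^2(y)$, so that $D(Y^*)\subseteq D^3(y)$.
Thus, \eqref{eq:cover} gives $D^3(y)=A$.

By \eqref{eq:budget}, the total cost is $O((nL)^{8/7})$.
\end{proof}

The recursion of \citet{AFHN2016} now carries the optimal exponent from three steps to any larger number.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that, for every $k\ge3$ and every $n$,
\[
\Bigl(\frac n{16}\Bigr)^{1+1/(2^k-1)}-1
\ \le\ Q_k(n)\ \le\
C\,n^{1+1/(2^k-1)}\,(\log 2n)^{8/(2^k-1)} .
\]
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower} with $\varepsilon=0$.
For the upper bound, we use induction on $k$.
The case $k=3$ is Theorem~\ref{thm:three}, and a single alternative requires no query.

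Let $k\ge4$, and put
\[
x=\bigl(n(\log2n)^8\bigr)^{1/(2^k-1)}\ge1,
\qquad
s=\lceil4x\rceil\le5x .
\]
We must show that $Q_k(n)\le Cnx$.
Since $x\le(n(\log2n)^8)^{1/15}$, there is an absolute constant $n_0$ such that $\log(2s)\le n/(4x)$ whenever $n\ge n_0$.
For $n<n_0$, querying all pairs suffices, provided that $C\ge n_0$.

For $n\ge n_0$, Lemma~\ref{lem:eliminate} finds a set $Y$ that dominates $A$ and satisfies $|Y|\le n/(2x)$, using at most $15nx$ queries.
A $(k-1)$-king of the tournament restricted to $Y$ is a $k$-king of $A$.
By the induction hypothesis, finding one costs at most
\[
C\,\frac n{2x}\Bigl(\frac{n(\log2n)^8}{x}\Bigr)^{1/(2^{k-1}-1)}
=C\,\frac n{2x}\,x^2
=\frac{Cnx}{2}.
\]
The total is at most $Cnx$, provided that $C\ge30$.
\end{proof}

Finally, consider the model of imprecise comparisons of \citet{AFHN2016}.
Each alternative has an unknown real value.
A comparison returns the alternative with the higher value if the two values differ by more than $1$, and it may return either alternative otherwise.
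A procedure finds the maximum \emph{with error $k$} if the value of its output is always within $k$ of the highest value.

\begin{corollary}\label{cor:imprecise}
For every $k\ge3$, both bounds in Theorem~\ref{thm:all} hold for the number of comparisons needed to find the maximum deterministically with error $k$.
\end{corollary}

\begin{proof}
For the upper bound, run the procedure of Theorem~\ref{thm:all} without repeating a comparison.
Complete the answers to a tournament by ordering the remaining pairs according to their values.
The output is a $k$-king of this tournament, and the value increases by at most $1$ from the winner to the loser of any pair.
Hence the error is at most $k$.

For the lower bound, use the adversary and the function $d$ from Appendix~\ref{app:lower}.
Assign the value $\min\{d(u),k+1\}$ to each alternative $u$.
All the adversary's answers are admissible for these values.
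The output has value $0$, so an error of at most $k$ requires $d(u)\le k$ for every $u$.
Inequality~\eqref{eq:ball} then gives the bound.
\end{proof}

Table~\ref{tab:bounds} compares these results with the earlier ones.

\begin{table}[ht]
\centering
\small
\begin{tabular}{llll}
\toprule
Target & Lower bound & Earlier upper bound & This paper\\
\midrule
$(2,\varepsilon)$-king, fixed $\varepsilon<13/34$ & $n^{4/3}$ & $n^{3/2}$ & $n^{4/3}$\\
$2$-king & $n^{4/3}$ & $n^{3/2}$ & no improvement\\
$3$-king & $n^{8/7}$ & $n^{6/5}$ & $n^{8/7}(\log n)^{8/7}$\\
$4$-king & $n^{16/15}$ & $n^{12/11}$ & $n^{16/15}(\log n)^{8/15}$\\
$k$-king, $k\ge3$ & $n^{1+\frac1{2^k-1}}$ & $n^{1+\frac1{3\cdot2^{k-2}-1}}$ & $n^{1+\frac1{2^k-1}}(\log n)^{\frac8{2^k-1}}$\\
\bottomrule
\end{tabular}
\caption{Deterministic query complexity, up to constant factors. The earlier upper bounds are the best known to us.}
\label{tab:bounds}
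\end{table}

\section{Discussion and concluding remarks}\label{sec:discussion}

We have determined the exponent of the deterministic query complexity of $k$-kings for every $k\ge3$, and the exact order of the approximate problem for every fixed $k\ge2$ and $\varepsilon\in(0,1)$.
Both results rest on a margin above one half that appears when Borda scores are recomputed on subsets.
We close with the questions that our method leaves unanswered.

\subsection{Exact kings with two steps}

The repair in Theorem~\ref{thm:three} spends one step on dominating the missed alternatives.
With $k=2$, no step is left for this purpose, and the gap between $n^{4/3}$ and $n^{3/2}$ remains.

Theorem~\ref{thm:approx} nevertheless restricts the form of any better lower bound.
An adversary that forces a larger exponent than $4/3$ cannot do so by keeping a constant fraction of the alternatives out of reach.
Moreover, the exponent $3/2$ can be beaten if two winners are allowed.
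Apply Theorem~\ref{thm:approx} with $\varepsilon=n^{-1/45}$, and then apply the procedure of \citet{SSW2003} to the at most $n^{44/45}$ alternatives outside $R$.
Each part costs $O(n^{22/15})$ queries, and the two outputs $v,v'$ satisfy $D^2(\{v,v'\})=A$.

\subsection{Logarithmic factors and running time}

The logarithmic factor in Theorem~\ref{thm:all} comes entirely from the $L$ rounds of discounting in Proposition~\ref{prop:robust}.
We do not know whether it is necessary.

Our bounds count comparisons only.
The groups in Proposition~\ref{prop:robust} and Lemma~\ref{lem:groups} do not depend on the tournament, and they can be found by exhaustive search before any query is made.
The lists in Proposition~\ref{prop:strict} can be found in the same way once a group has been queried.
The procedures are therefore deterministic, although probability is used to prove that these objects exist.
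We make no claim about their running time, and we have not optimized the constants or the dependence on $\varepsilon$.

\begin{center}
\Large\textbf{Appendix}
\end{center}
\appendix

\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}

The adversary answers each new query in favor of the alternative with fewer victories so far, breaking ties arbitrarily.
Suppose that the procedure stops after $q$ queries and returns $v$.
Put $p=q+1$.
Let $H$ be the directed graph of the answers, and let $D_H$ be defined from $H$ as $D$ is defined from $T$.

Fix a positive integer $t$.
At most $p/t$ alternatives finish with at least $t$ victories.
If $a$ beats an alternative that finishes with fewer than $t$ victories, then $a$ had fewer than $t$ victories at the time of that query.
This happens at most $t$ times for each $a$.
Hence,
\[
|D_H(S)|\le|S|+t|S|+p/t .
\]
For $1\le|S|\le p$, the choice $t=\lceil\sqrt{p/|S|}\,\rceil$ gives $|D_H(S)|\le4\sqrt{p|S|}$.
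At most $p$ alternatives can be reached from $v$ in $H$.
Induction on $k$ therefore yields
\begin{equation}\label{eq:ball}
|D_H^k(v)|\le16\,p^{1-2^{-k}} .
\end{equation}

Let $d(u)\in\{0,1,\ldots,\infty\}$ be the distance from $v$ to $u$ in $H$.
Complete $H$ to a tournament by awarding each unqueried pair to the alternative with the larger value of $d$, breaking ties arbitrarily.
Whenever $a$ beats $u$, we then have $d(u)\le d(a)+1$.
Thus, $D^k(v)=D_H^k(v)$.
The procedure returns $v$ on this tournament, so \eqref{eq:ball} gives $(1-\varepsilon)n\le16p^{1-2^{-k}}$.
Solving for $p$ completes the proof.
\qed

\section{Proof of Proposition \ref{prop:robust}}\label{app:robust}

Let $I=\{1,\ldots,L\}\times\{1,\ldots,m\}$.
We first construct the partitions.

\begin{lemma}\label{lem:hash}
There exist maps $h_1,\ldots,h_L:A\to\{1,\ldots,m\}$ with the following properties.
\begin{enumerate}[(i)]
\item The number of pairs $(\{u,u'\},t)$ with $u\neq u'$ and $h_t(u)=h_t(u')$ is at most $Ln^2/m$.
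\item For every $K\subseteq A$ with $|K|=m$ and every $J\subseteq I$ with $|J|\le\varepsilon_0mL$, fewer than $mL/4$ pairs $(u,t)$ satisfy $u\in K$ and $(t,h_t(u))\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all values $h_t(u)$ independently and uniformly.
The count in (i) has expectation less than $Ln^2/(2m)$.
By Markov's inequality, (i) fails with probability less than $1/2$.

Fix $K$ and $J$ as in (ii).
The count in (ii) is a sum $X$ of independent indicators with $\E X=|J|\le\varepsilon_0mL$.
The Chernoff bound $\Pr(X\ge x)\le(e\,\E X/x)^x$, valid for $x\ge \E X$, gives
\[
\Pr(X\ge mL/4)\le(4e\varepsilon_0)^{mL/4}.
\]
There are at most $n^m\le2^{mL}$ choices of $K$ and at most $2^{mL}$ choices of $J$.
Hence, (ii) fails with probability at most
\[
(1024e\varepsilon_0)^{mL/4}=(e/64)^{mL/4}\le2^{-mL}\le1/2 .
\]
Both properties therefore hold with positive probability.
\end{proof}

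\begin{proof}[Proof of Proposition~\ref{prop:robust}]
Fix maps as in Lemma~\ref{lem:hash}, and let $G_{t,j}=h_t^{-1}(j)$.
Query all pairs within each group.
By Lemma~\ref{lem:hash}(i), this takes at most $Ln^2/m$ queries.

Give every alternative weight $1$, and perform the following in rounds $t=1,\ldots,L$.
For each nonempty group $G_{t,j}$, let $c_{t,j}$ be a Borda winner of that group under the current weights, and let $S_{t,j}=D(c_{t,j})\cap G_{t,j}$.
For an empty group, let $c_{t,j}$ be arbitrary and $S_{t,j}=\emptyset$.
Then halve the weight of every alternative in $\bigcup_jS_{t,j}$.

By Lemma~\ref{lem:borda}(i), the alternatives discounted in a round carry at least half of the total weight.
Each round therefore multiplies the total weight by at most $3/4$.
If $u$ is discounted in $\nu(u)$ rounds, then $2^{-\nu(u)}\le n(3/4)^L$.
Since $\log n\le L/7$, we obtain
\[
\nu(u)\ge L\log(4/3)-L/7\ge L/4 .
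\]

Now let $J\subseteq I$ satisfy $|J|\le\varepsilon_0mL$.
Assume to the contrary that some set $K$ of $m$ alternatives is disjoint from every $S_i$ with $i\notin J$.
Whenever $u\in K$ is discounted in round $t$, we must have $(t,h_t(u))\in J$.
There are at least $mL/4$ such pairs $(u,t)$, which contradicts Lemma~\ref{lem:hash}(ii).
\end{proof}

\section{Proof of Proposition \ref{prop:strict}}\label{app:strict}

Let $b=|G|$ and $\mathcal K=\{K\subseteq G:|K|\ge\rho b\}$.
For $a\in G$ and $K\in\mathcal K$, define
\[
f(a,K)=\frac{|D(a)\cap K|}{|K|},
\qquad
g(a,K)=1-\bigl(1-f(a,K)\bigr)^2 .
\]
Thus, $g(a,K)$ is the probability that $D(a)$ contains at least one of two independent uniform members of $K$.
Note that $g=f+f(1-f)$.

\begin{lemma}[The value exceeds one half]\label{lem:value}
There is a probability distribution $p$ on $G$ such that $\E_{a\sim p}\,g(a,K)\ge1/2+\rho/300$ for every $K\in\mathcal K$.
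\end{lemma}

\begin{proof}
By the minimax theorem for finite zero-sum games, it suffices to show the following.
For every distribution $\mu$ on $\mathcal K$, there is a distribution $q$ on $G$ such that $\E\,g(a,K)\ge1/2+\rho/300$ when $a\sim q$ and $K\sim\mu$ are independent.

Fix $\mu$.
Let $q$ be the distribution obtained by drawing $K\sim\mu$ and then a uniform member of $K$.
We bound the two terms of $g$ separately.

For the first term, we use the scores on $G$ with weights $q$.
By \eqref{eq:zero},
\begin{equation}\label{eq:half}
\E f=\sum_{a\in G}\ \sum_{u\in D(a)\cap G}q_aq_u
=\frac12+\frac12\sum_{a\in G}q_a^2+\frac12\sum_{a\in G}q_a\beta_a^{G,q}
\ \ge\ \frac12 .
\end{equation}

For the second term, we use the scores recomputed on $K$.
Call $a\in K$ \emph{central} in $K$ if $1/8\le f(a,K)\le7/8$.
Lemma~\ref{lem:borda}(ii), applied to $K$ with $t=|K|/8$, shows that at most $|K|/2+1$ members of $K$ are not central.
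Since $|K|\ge8$, at least $3|K|/8$ members are central.

Let $U=\{a\in G:q_a<1/(8b)\}$.
By the definition of $q$,
\[
\E_{K\sim\mu}\frac{|K\cap U|}{|K|}=q(U)\le\frac18 .
\]
Let $K^*$ be the set of central members of $K$ that lie outside $U$.
The last two observations give $\E\bigl[|K^*|/|K|\bigr]\ge1/4$, and hence $\E|K^*|\ge\rho b/4$.
Every $a\in K^*$ satisfies $q_a\ge1/(8b)$ and $f(a,K)(1-f(a,K))\ge7/64$.
Therefore,
\begin{equation}\label{eq:excess}
\E\bigl[f(1-f)\bigr]\ \ge\ \frac{\rho b}{4}\cdot\frac1{8b}\cdot\frac7{64}\ \ge\ \frac{\rho}{300}.
\end{equation}
Adding \eqref{eq:half} and \eqref{eq:excess} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
For $a\in G$, define $\varphi_a:G\times G\to\{0,1\}$ by setting $\varphi_a(u,u')=1$ if and only if $D(a)$ contains $u$ or $u'$.
Then $g(a,K)$ is the average of $\varphi_a$ over $K\times K$.
Let $p$ be as in Lemma~\ref{lem:value}, and let $\varphi=\E_{a\sim p}\,\varphi_a$.

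Draw $c_1,\ldots,c_r$ independently from $p$, and let $\widehat\varphi=r^{-1}\sum_t\varphi_{c_t}$.
Each entry of $\widehat\varphi$ has mean equal to the corresponding entry of $\varphi$ and variance at most $1/(4r)$.
We can therefore fix a list for which
\[
\sum_{u,u'\in G}\bigl(\widehat\varphi(u,u')-\varphi(u,u')\bigr)^2\le\frac{b^2}{4r}.
\]
For every $K\in\mathcal K$, the Cauchy--Schwarz inequality gives
\[
\Bigl|\frac1{|K|^2}\sum_{u,u'\in K}\bigl(\widehat\varphi(u,u')-\varphi(u,u')\bigr)\Bigr|
\le\frac{b}{2|K|\sqrt r}
\le\frac1{2\rho\sqrt r}
\le\frac{\rho}{600}.
\]
Together with Lemma~\ref{lem:value}, this yields
\[
\frac1r\sum_{t=1}^r g(c_t,K)\ge\frac12+\frac{\rho}{600}.
\]
Finally, $g(c_t,K)\le1$ for every $t$, and $g(c_t,K)=0$ if $D(c_t)\cap K=\emptyset$.
The conclusion follows.
\end{proof}

\section{Proof of Lemma \ref{lem:groups}}\label{app:groups}

Choose $G_1,\ldots,G_m$ independently and uniformly among the subsets of $A$ of size $b$.
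Fix $K$ with $|K|\ge\varepsilon n$.
The variable $X=|K\cap G_i|$ has mean at least $\varepsilon b$.
The Chernoff bound $\Pr(X\le\E X/2)\le e^{-\E X/8}$ also holds for sampling without replacement \citep{Hoeffding1963}.
Hence, $\Pr(X<\varepsilon b/2)\le e^{-\varepsilon b/8}$.

If the conclusion fails, then there are a set $K$ and more than $\gamma m$ indices $i$ with $|K\cap G_i|<\varepsilon b/2$.
By a union bound over $K$ and over the set of indices, this has probability at most
\[
2^n\,2^m\,e^{-\varepsilon\gamma bm/8}.
\]
The choice of $m$ gives $\varepsilon\gamma bm/16\ge n$, and the assumption on $b$ gives $\varepsilon\gamma bm/16\ge m$.
The probability is therefore at most $(2/e)^{n+m}<1$.
\qed

\end{document}
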